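\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ein}{E^2_{\rm int}}
\newcommand{\Eout}{E^2_{\rm out}}

\begin{document}

\title[The optimal logarithmic gap for sectorial operators]
{The optimal logarithmic gap and models of Nagy--Foia\c{s} type in the original norm for sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

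\begin{abstract}
Gal\'e, Miana and Yakubovich showed that a sectorial operator $A$ on a Hilbert space has a model of Nagy--Foia\c{s} type with respect to its square function norm, and that this norm differs from the original one by at most $(\log A)^s$, for any $s>1/2$. We find the exact size of the gap. For operators with resolvent constant $M>1$, the exponent $s$ works if and only if $s>\frac1\pi\arccos\frac1M$. This follows from optimal endpoint estimates for $p$-th power versions of the square function. We then obtain a model in the original norm for every one-to-one sectorial operator. It has the same characteristic function, and the $L^2$ space on the boundary of the sector is replaced by a Schauder sum of $L^2$ spaces. The $H^\infty$-calculus is bounded exactly when this sum is unconditional.

\medskip
\noindent{\bf M.S.C. (2020):} Primary: 47A60, 47A45; Secondary: 47A12, 46B15.
\end{abstract}
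\maketitle

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space. For $0<\theta<\pi$ we write $S_\theta$ for the closed sector $\{|\arg z|\le\theta\}\cup\{0\}$ and $S_\theta^\circ$ for its interior. We consider a one-to-one operator $A$ on $H$ which is \emph{sectorial of type} $\omega\in(0,\pi)$. This means that $\sigma(A)\subset S_\omega$ and
\begin{equation}\label{sect}
C_\theta:=\sup_{z\notin S_\theta}\|z(z-A)^{-1}\|<\infty,\qquad \omega<\theta<\pi .
\end{equation}
For $\omega<\mu<\pi$, let $\Psi(S_\mu^\circ)$ consist of the holomorphic functions on $S_\mu^\circ$ which are $O(\min(|z|,|z|^{-1})^\varepsilon)$ for some $\varepsilon>0$. We use the holomorphic functional calculus as presented in \cite{Haase}. A non-zero $\psi\in\Psi(S_\mu^\circ)$ defines the square function norm
\begin{equation}\label{sq}
\|x\|_A:=\Big(\int_0^\infty\|\psi(tA)x\|^2\,\frac{dt}t\Big)^{1/2}.
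\end{equation}
The completion of $\{x\in H:\|x\|_A<\infty\}$ in this norm is denoted by $H_A$. By McIntosh's theorem \cite{Mc}, $A$ has a bounded $H^\infty$-calculus if and only if $\|\cdot\|_A$ is equivalent to the norm of $H$.

Gal\'e, Miana and Yakubovich \cite{GMY} proved two results about this pair of norms. The first is that the extension of $A$ to $H_A$ has a model of Nagy--Foia\c{s} type, in the sense of \cite{Yak}, in each sector $S_\theta^\circ$ with $\theta>\omega$. Its characteristic function is
$$
\delta_\alpha(z)=\frac1\alpha\,\frac{A^\alpha-z^\alpha}{A^\alpha+z^\alpha},\qquad 0<\alpha<\frac{\pi}{2\theta}.
$$
This is a model of $A$ on $H$ itself only when the $H^\infty$-calculus is bounded. The second result, \cite[Theorem 2.1]{GMY}, measures the change of norm. Put $\Lambda_k(z)=\Log z+2k\pi i$, where $k$ is a non-zero integer. Then
\begin{equation}\label{gap}
C^{-1}\|\Lambda_k(A)^{-s}x\|\le\|x\|_A\le C\|\Lambda_k(A)^sx\|,\qquad x\in\Lambda_k(A)^{-s}H,
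\end{equation}
for every $s>1/2$.

The closest later work that we know is due to Schwenninger \cite{Sch}. For invertible $A$ of type less than $\pi/2$, he showed that the norm of the map $g\mapsto g(A)e^{-\varepsilon A}$ on $H^\infty$ is $O(|\log\varepsilon|)$. For each $\gamma<1$ he gave a Hilbert space example in which it grows like $|\log\varepsilon|^\gamma$. These bounds correspond to the exponent $1/2$ on each side of \eqref{gap}, and suggest that this exponent cannot be lowered.

We show that it can be lowered for every $A$, and we find by how much. Suppose that $M>1$ and that, for one angle $\beta$ with $|\beta|<\pi-\omega$,
\begin{equation}\label{ray}
\|t(t+e^{i\beta}A)^{-1}\|\le M,\qquad t>0 .
\end{equation}
This is a resolvent bound on a single ray. It holds with $\beta=0$ as soon as $M\ge C_\theta$ for some $\theta$. Put
\begin{equation}\label{rpq}
r:=\frac1\pi\arccos\frac1M\in\Big(0,\frac12\Big),\qquad
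\frac1p:=\frac12+r,\qquad \frac1q:=\frac12-r .
\end{equation}
We prove that \emph{\eqref{gap} holds for all $s>r$, and that for $s=r$ both inequalities can fail.} More precisely, the norm of $H$ lies between the $L^q$ and $L^p$ versions of \eqref{sq}, and a function of $A$ closes the gap when it is $L^{1/r}$-integrable with respect to $dt/t$. These estimates also let us remove the hypothesis of a bounded calculus from the model theorem, at the price of replacing $L^2(\partial S_\theta;H)$ by a conditional version of it.

Our estimates are modelled on the upper and lower $\ell^p$ estimates for Schauder bases found by Gurarii and Gurarii \cite{GG} and James \cite{James}. For bases in Hilbert space, power gains depending on the basis constant appear in McCarthy and Schwartz \cite{MS} and Nikolski \cite{Nik}. To reach the exact exponent we use an operator analogue of the Helson--Szeg\H{o} theorem \cite{HS} and the Crouzeix--Palencia inequality \cite{CP}. Our examples are multipliers of conditional bases built from power weights, in the tradition of \cite{BC,Sch}.

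Section \ref{s:main} contains the statements. In Section \ref{s:accr} we turn \eqref{ray} into an accretivity condition, and in Section \ref{s:tri} we derive the basic $\ell^p$ estimate from it. The extremal operators are built in Section \ref{s:ex}. The main theorems are proved in Section \ref{s:proofs}, and Section \ref{s:final} gives some consequences.

\section{Main results}\label{s:main}

Fix $\mu\in(\omega,\pi)$ and a non-zero $\psi\in\Psi(S_\mu^\circ)$. Write $L^a_*=L^a((0,\infty),dt/t)$, $1\le a\le\infty$, and denote its norm by $\|\cdot\|_a$. For $x\in H$ and $f\in H^\infty(S_\mu^\circ)$ put
$$
\|x\|_{A,a}:=\big\|\,t\mapsto\|\psi(tA)x\|\,\big\|_a,\qquad
f^\sharp(t):=\sup\{|f(z)|:z\in S_\mu^\circ,\ |z|=t\}.
$$
Thus $\|x\|_{A,2}=\|x\|_A$. These quantities may be infinite. As in \cite{GMY}, $\Lambda_k(A)^{-s}$ is a bounded operator for $s>0$, and $\Lambda_k(A)^sH$ stands for the completion of $H$ in the norm $\|\Lambda_k(A)^{-s}x\|$.

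\begin{theorem}\label{thm:gap}
Assume \eqref{ray}, and let $r,p,q$ be given by \eqref{rpq}.
\begin{itemize}
\item[(i)] There is $C>0$ such that
$$
C^{-1}\|x\|_{A,q}\le\|x\|\le C\|x\|_{A,p},\qquad x\in H.
$$
\item[(ii)] There is $C>0$ such that, if $f\in H^\infty(S_\mu^\circ)$ and $f^\sharp\in L_*^{1/r}$, then for all $x\in D(f(A))$
$$
\|f(A)x\|_A\le C\|f^\sharp\|_{1/r}\|x\|,\qquad
\|f(A)x\|\le C\|f^\sharp\|_{1/r}\|x\|_A .
$$
\item[(iii)] For every $s>r$ and $k\ne0$ the inequalities \eqref{gap} hold, and we have dense inclusions
$\Lambda_k(A)^{-s}H\subset H_A\subset\Lambda_k(A)^sH$.
\end{itemize}
\end{theorem}

No exponent here can be improved, even if the bound $M$ is imposed outside a whole sector and the spectrum is positive.

\begin{theorem}\label{thm:sharp}
Let $M>1$ and $\arcsin(1/M)<\theta<\pi$. Let $f\in H^\infty(S_\mu^\circ)$, $\mu>0$, satisfy
$$
\int_0^\infty|f(t)|^{1/r}\,\frac{dt}t=\infty .
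$$
Then there is a one-to-one operator $A$ on a Hilbert space, sectorial of every type $\omega>0$ and with $C_\theta\le M$, for which each of the following four inequalities fails on $D(f(A))$, whatever the constant $C$:
\begin{gather*}
\|f(A)x\|_A\le C\|x\|,\qquad \|f(A)x\|\le C\|x\|_A,\\
\|x\|\le C\|x\|_{A,a}\quad(a>p),\qquad \|x\|_{A,b}\le C\|x\|\quad(1\le b<q).
\end{gather*}
\end{theorem}

The restriction on $\theta$ is natural, since $C_\theta\le M$ forces $\theta\ge\arcsin(1/M)$ as soon as $\sigma(A)$ contains a non-zero point. Taking $f=\Lambda_k^{-s}$ in Theorem \ref{thm:sharp}, we get the whole range of exponents.

\begin{corollary}\label{cor}
Let $M>1$, $\arcsin(1/M)<\theta<\pi$ and $s>0$. Either one of the inequalities \eqref{gap} holds for all one-to-one sectorial operators of type less than $\theta$ with $C_\theta\le M$ if and only if
$$
s>\frac1\pi\arccos\frac1M .
$$
\end{corollary}

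We turn to the model. Fix $\theta\in(\omega,\pi)$ and $0<\alpha<\pi/(2\theta)$, and orient $\Gamma=\partial S_\theta$ so that $S_\theta^\circ$ lies to its left. Let $\Ein$ and $\Eout$ be the $H$-valued Hardy--Smirnov classes of $S_\theta^\circ$ and $\CC\setminus S_\theta$, regarded as subspaces of $L^2(\Gamma;H)$. Put $\Gamma_n=\{z\in\Gamma:2^n\le|z|<2^{n+1}\}$. For $1\le a\le\infty$, let $X^a$ be the space of measurable functions $u\colon\Gamma\to H$ for which
$$
\|u\|_{X^a}:=\big\|\big(\|u\|_{L^2(\Gamma_n;H)}\big)_{n\in\ZZ}\big\|_{\ell^a}<\infty .
$$
In particular $X^2=L^2(\Gamma;H)$. Let $H_{-1}$ be the completion of $H$ in the norm $\|\sqrt A(1+A)^{-1}x\|$. The control operator of \cite{GMY} and the exterior Cauchy integral are
$$
Wu=\frac1{\pi i}\int_\Gamma\sqrt A(z-A)^{-1}u(z)\,dz,\qquad
P_{\rm out}u(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{u(z)}{\lambda-z}\,dz,
$$
where $\lambda\notin S_\theta$. For $u\in X^\infty$ both integrals converge absolutely, the first one in $H_{-1}$.

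\begin{theorem}\label{thm:model}
Assume \eqref{ray}. There is a Hilbert space $\cL$ of $H$-valued functions on $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] $X^p\subset\cL\subset X^q$ continuously, and $W$ maps $\cL$ boundedly onto $H$.
\item[(ii)] The truncations $u\mapsto 1_{\{|z|<t\}}u$, $t>0$, are uniformly bounded on $\cL$, and $u=\sum_{n\in\ZZ}1_{\Gamma_n}u$ in $\cL$ for each $u\in\cL$.
\item[(iii)] The space $\cE=\{u\in\cL:P_{\rm out}u=0\}$ is closed in $\cL$ and contains $\delta_\alpha\Ein$ as a closed subspace. The operator $W$ induces an isomorphism of $\cE/\delta_\alpha\Ein$ onto $H$. For $\lambda\notin S_\theta$ and $u\in\cE$ we have $(\lambda-z)^{-1}u\in\cE$ and
$$
W\big((\lambda-z)^{-1}u\big)=(\lambda-A)^{-1}Wu .
$$
Thus $A$, acting on $H$, is similar to multiplication by $z$ on $\cE/\delta_\alpha\Ein$.
\item[(iv)] The following are equivalent: $A$ has a bounded $H^\infty$-calculus; $\cL=L^2(\Gamma;H)$; all the series in {\rm(ii)} converge unconditionally.
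\end{itemize}
For the operators of Theorem \ref{thm:sharp}, no Banach space continuously contained in $X^\infty$ satisfies {\rm(i)} with a larger $p$ or a smaller $q$.
\end{theorem}

When $\cL=L^2(\Gamma;H)$ we have $\cE=\Ein$, and (iii) is the control model of \cite[Theorems 2.5 and 2.7]{GMY}. In general, (iii) is a rather formal consequence of that model and of our definition of $\cL$. The substance lies in (i) and (ii), which say that $\cL$ is a Schauder sum of the ordinary spaces $L^2(\Gamma_n;H)$ and determine how far it can be from their orthogonal sum.

\section{Resolvent bounds and accretive products}\label{s:accr}

We first record some standard facts about the calculus; see \cite[Chapters 2, 5 and 6]{Haase}. The letters $C$ and $\varepsilon$ denote positive constants which may change from line to line. Put $\kappa(t)=\min(t,t^{-1})$, $I_n=[2^n,2^{n+1})$ and $g^*(z)=\overline{g(\bar z)}$, so that $g(A)^*=g^*(A^*)$. Norms in $L^c(I_n)$ refer to the measure $dt/t$. The Cauchy formula gives, for $g,\psi_1,\psi_2\in\Psi(S_\mu^\circ)$,
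\begin{equation}\label{cauchy}
\|g(A)\|\le C\|g^\sharp\|_1,\qquad
\|\psi_1(tA)\psi_2(\tau A)\|\le C\kappa(t/\tau)^\varepsilon .
\end{equation}
Since $A$ is one-to-one,
\begin{equation}\label{repr}
\lim_{N\to\infty}\int_{1/N}^Ng(tA)x\,\frac{dt}t=\Big(\int_0^\infty g(t)\,\frac{dt}t\Big)x,\qquad x\in H.
\end{equation}
For $g=\psi^*\psi$ the scalar factor is positive. This choice and \eqref{cauchy} yield
$$
\sup_{t\in I_n}\|\psi_1(tA)x\|\le C\sum_{m\in\ZZ}2^{-\varepsilon|n-m|}\|\psi(\cdot A)x\|_{L^1(I_m;H)} .
$$
Hence, for any non-zero $\psi_1$ and any $a,c\in[1,\infty]$,
\begin{equation}\label{indep}
\|x\|_{A,a}\asymp\big\|\big(\|\psi_1(\cdot A)x\|_{L^c(I_n;H)}\big)_{n}\big\|_{\ell^a}.
\end{equation}
The same choice of $g$ and H\"older's inequality give, with $1/a+1/a'=1$,
\begin{equation}\label{dual}
|\langle x,y\rangle|\le C\|x\|_{A,a}\|y\|_{A^*,a'} .
\end{equation}

From now on we write
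$$
\rho:=\sqrt{1-M^{-2}}=\sin\pi r .
$$
Condition (b) below is a bound on the angle of an operator in the sense of Gustafson \cite{Gus}. The choice of the vectors $y_j$ in the proof is borrowed from the work of Fuchs and Caves on quantum fidelity \cite{FC}.

\begin{proposition}\label{prop:fact}
For a linear operator $B\colon D(B)\subset H\to H$ the following are equivalent.
\begin{itemize}
\item[(a)] $t\|x\|\le M\|(t+B)x\|$ for all $t>0$ and $x\in D(B)$.
\item[(b)] $\re\langle Bx,x\rangle\ge-\rho\|Bx\|\,\|x\|$ for all $x\in D(B)$.
\item[(c)] There is a bounded operator $F$ such that $\|I-F\|\le\rho$ and $\re\langle FBx,x\rangle\ge0$ for all $x\in D(B)$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition (a) says that
$$
\rho^2t\|x\|^2+t^{-1}\|Bx\|^2+2\re\langle Bx,x\rangle\ge0\qquad(t>0).
$$
Taking the infimum over $t$ shows that it is equivalent to (b). Clearly (c) implies (b).

Assume (b). For a contraction $U$ on $H$ and $x\in D(B)$, set
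$$
h_x(U)=\re\langle(I+\rho U)Bx,x\rangle .
$$
The functions $h_x$ are affine and continuous on the set of contractions, which is convex and compact in the weak operator topology. We need a point at which all of them are non-negative. Suppose there is none. By compactness there are $x_1,\dots,x_m$ such that the compact convex set $\{(h_{x_i}(U))_i:\|U\|\le1\}\subset\RR^m$ does not meet $[0,\infty)^m$. By separation there are $a_i\ge0$ with $\sum a_ih_{x_i}(U)<0$ for all $U$. After replacing $x_i$ by $\sqrt{a_i}\,x_i$ we have
\begin{equation}\label{sep}
\sum_ih_{x_i}(U)<0\quad\text{for every contraction }U .
\end{equation}

Define $Y\colon\CC^m\to D(B)$ by $Yc=\sum c_ix_i$. The sum in \eqref{sep} is the real part of the trace of $Y^*(I+\rho U)BY$. It therefore equals $\sum_jh_{Yv_j}(U)$ for any orthonormal basis $(v_j)$ of $(\ker Y)^\perp$. Restrict $Y$ to this subspace and put
$$
P=Y^*Y,\qquad Q=(BY)^*BY,\qquad Z=P^{-1/2}(P^{1/2}QP^{1/2})^{1/2}P^{-1/2}.
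$$
Then $Z\ge0$ and $ZPZ=Q$, that is, $\|YZc\|=\|BYc\|$ for all $c$. So there is a contraction $U$ with $UBY=YZ$. Choose the $v_j$ to be eigenvectors of $Z$, say $Zv_j=t_jv_j$, and let $y_j=Yv_j$. Then $UBy_j=t_jy_j$ and $t_j\|y_j\|=\|By_j\|$. By (b),
$$
h_{y_j}(U)=\re\langle By_j,y_j\rangle+\rho\|By_j\|\,\|y_j\|\ge0
$$
for every $j$, which contradicts \eqref{sep}.
\end{proof}

Assume \eqref{ray}, and fix an operator $F$ as in (c) for $B=e^{i\beta}A$. Its numerical range lies in the disc $|z-1|\le\rho$, and hence in $S_{\pi r}$. The next lemma shows that $F$ is nearly triangular with respect to the scales of $A$.

\begin{lemma}\label{lem:tri}
For each $\psi\in\Psi(S_\mu^\circ)$ there are $C,\varepsilon>0$ such that
$$
|\langle F\psi(tA)x,\psi(\tau A)y\rangle|\le C(t/\tau)^\varepsilon\|x\|\,\|y\|,\qquad t,\tau>0,\quad x,y\in H.
$$
\end{lemma}

\begin{proof}
Let $\|x\|=\|y\|=1$. The form $\langle FBu,v\rangle+\langle u,FBv\rangle$ is Hermitian and non-negative on $D(A)$. Since $\|F\|\le2$, the Cauchy--Schwarz inequality gives
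$$
|\langle FAu,v\rangle|\le4\big(\|Au\|\,\|u\|\,\|Av\|\,\|v\|\big)^{1/2}+2\|u\|\,\|Av\| .
$$
Let $\eta(z)=z(1+z)^{-2}$ and $\xi,\xi'>0$, and take $u=\xi(1+\xi A)^{-2}x$ and $v=\eta(\xi'A)y$. Then $Au=\eta(\xi A)x$, and
$$
\|u\|\le C\xi,\qquad\|Au\|\le C,\qquad\|v\|\le C,\qquad\|Av\|\le C/\xi' .
$$
Using these bounds when $\xi\le\xi'$, and the trivial bound otherwise, we obtain
$$
|\langle F\eta(\xi A)x,\eta(\xi'A)y\rangle|\le C\min(1,\xi/\xi')^{1/2}\le C(\xi/\xi')^{\varepsilon/2}
$$
for any $0<\varepsilon\le1$. By \eqref{repr},
$$
\psi(tA)x=6\int_0^\infty\eta(\xi A)\big[\eta(\xi A)\psi(tA)x\big]\frac{d\xi}\xi ,
$$
and by \eqref{cauchy} the vector in brackets has norm at most $C\kappa(\xi/t)^\varepsilon$ for some $\varepsilon\in(0,1]$. Expand $\psi(\tau A)y$ in the same way. The quantity to be estimated is then at most
$$
C\int_0^\infty\!\!\int_0^\infty(\xi/\xi')^{\varepsilon/2}\kappa(\xi/t)^\varepsilon\kappa(\xi'/\tau)^\varepsilon\,\frac{d\xi}\xi\frac{d\xi'}{\xi'}=C'(t/\tau)^{\varepsilon/2}.\qedhere
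$$
\end{proof}

\section{Triangular matrices with numerical range in a sector}\label{s:tri}

We use the following theorem of Crouzeix and Palencia \cite{CP}: if $T$ is a square matrix and $g$ is holomorphic near its numerical range, then $\|g(T)\|$ is at most $1+\sqrt2$ times the maximum of $|g|$ on the numerical range.

\begin{lemma}\label{lem:matrix}
Let $T$ be a square matrix with numerical range in $S_{\pi r}$, where $0<r<1/2$, and let $\lambda_1,\dots,\lambda_d$ be its eigenvalues, counted with algebraic multiplicity. Then
$$
\|T\|\le10\Big(\sum_j|\lambda_j|^{1/(2r)}\Big)^{2r}.
$$
\end{lemma}

\begin{proof}
Put $\nu=1/(2r)>1$. By adding a small positive multiple of $I$ and rescaling, we may assume that the numerical range lies in $S_{\pi r}^\circ$ and that $\sum|\lambda_j|^\nu=1$. The points $w_j=\lambda_j^\nu$ lie in the right half-plane. The Blaschke product
$$
b(w)=\prod_j\frac{w-w_j}{w+\bar w_j}
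$$
satisfies $|1-b|\le2$ there. If $\re w>0$ and $|w|\ge2$, then also
$$
|1-b(w)|\le\sum_j\frac{2\re w_j}{|w+\bar w_j|}\le\frac4{|w|}.
$$
Hence $g(z)=z\,(1-b(z^\nu))$ is bounded by $4$ on $S_{\pi r}^\circ$. The function $b(z^\nu)$ is divisible by the characteristic polynomial of $T$, so $g(T)=T$. Therefore $\|T\|\le4(1+\sqrt2)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\|I-F\|\le\rho$. Suppose that finitely many vectors $y_n$ and numbers $b_n>0$, indexed by integers, satisfy $\|y_n\|\le b_n$ and
$$
|\langle Fy_m,y_n\rangle|\le K2^{-\varepsilon(n-m)}b_mb_n\qquad(m<n).
$$
Then $\|\sum y_n\|\le C(\sum b_n^p)^{1/p}$, where $C$ depends only on $K$, $\varepsilon$ and $M$.
\end{lemma}

\begin{proof}
Let $G$ be the matrix with entries $G_{nm}=\langle Fy_m,y_n\rangle/(b_mb_n)$. Its numerical range lies in $S_{\pi r}$, and for the vector $b=(b_n)$ we have
$$
(1-\rho)\Big\|\sum y_n\Big\|^2\le\re\langle Gb,b\rangle .
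$$
The strictly lower triangular part $G_-$ of $G$ has norm at most $K_1=K/(2^\varepsilon-1)$. The disc with centre $K_1/\rho$ and radius $K_1$ is contained in $S_{\pi r}$. Hence the upper triangular matrix
$$
T=G+\big((K_1/\rho)I-G_-\big)
$$
has numerical range in $S_{\pi r}$, and $\re T\ge\re G$. Its diagonal entries are bounded by $K_2=2+K_1/\rho$.

Let $D=\diag(b_n^{rp})$ and $c=(b_n^{p/2})$. Since $rp+p/2=1$, we have $Dc=b$. The matrix $DTD$ has numerical range in $S_{\pi r}$ and eigenvalues $T_{nn}b_n^{2rp}$. By Lemma \ref{lem:matrix},
$$
\re\langle Gb,b\rangle\le\re\langle DTDc,c\rangle\le10K_2\Big(\sum b_n^p\Big)^{2r}\sum b_n^p .
$$
As $1+2r=2/p$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:synth}
Assume \eqref{ray} and let $\psi\in\Psi(S_\mu^\circ)$. For every integrable $H$-valued function $u$ with compact support in $(0,\infty)$,
$$
\Big\|\int_0^\infty\psi(tA)u(t)\,\frac{dt}t\Big\|\le C\Big(\sum_n\|u\|_{L^1(I_n;H)}^p\Big)^{1/p}\le C\|u\|_{L^p_*(H)} .
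$$
\end{proposition}

\begin{proof}
Put
$$
y_n=\int_{I_n}\psi(tA)u(t)\,\frac{dt}t,\qquad b_n=C_0\|u\|_{L^1(I_n;H)},
$$
where $C_0=1+\sup_t\|\psi(tA)\|$, and discard the indices with $b_n=0$. By Lemma \ref{lem:tri}, the hypotheses of Lemma \ref{lem:sum} hold with constants independent of $u$. This gives the first inequality. The second is H\"older's inequality on each $I_n$.
\end{proof}

\section{Extremal operators}\label{s:ex}

The basis vectors below come from the increments of a fractional Brownian motion of index $1/p$, written on the Fourier side. We denote the $\ell^a$ norm of $\CC^d$ by $|\cdot|_a$.

\begin{proposition}\label{prop:ex}
Let $M>1$ and $\arcsin(1/M)<\theta<\pi$. Let $\lambda_j>0$ and $\ell_j>0$, $1\le j\le d$, with $\lambda_{j+1}\ge2\lambda_j$. There is a Hilbert norm $\|\cdot\|$ on $\CC^d$ for which $A=\diag(\lambda_j)$ has the following properties.
\begin{itemize}
\item[(a)] $C_\theta\le M$, and for each $\theta'\in(0,\pi)$ the constant $C_{\theta'}$ is bounded in terms of $M,\theta,\theta'$ only.
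\item[(b)] $\|x\|_{A,a}\le C|x|_a$ for $1\le a\le\infty$, where $C$ depends only on $M,\theta,\psi$.
\item[(c)] The vector $y=(\ell_j^{1/p})_j$ satisfies $\|y\|\ge(\sum\ell_j)^{1/p}$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\phi=\pi r$ and $\hat u(\xi)=\int u(t)e^{-it\xi}dt$. Let $\cK=L^2(\RR,c|\xi|^{-2r}d\xi)$, where $c$ is chosen so that $\|\hat1_{[0,1]}\|_\cK=1$. This is possible because $0<2r<1$. By scaling, $\|\hat1_J\|_\cK=|J|^{1/p}$ for every bounded interval $J$.

Take adjacent intervals $J_1,\dots,J_d$, from left to right, with $|J_j|=\ell_j$. Let $e_j=\ell_j^{-1/p}\hat1_{J_j}$, which are unit vectors, and let $\Phi x=\sum x_je_j$. Since $\theta>\pi/2-\phi$, the number $\beta_0=\max(0,\pi-\theta-\phi)$ is less than $\pi/2$. Define
$$
\|x\|^2=\|\Phi x\|_\cK^2+K|x|_2^2,\qquad K=\frac4{\cos\phi\,\cos\beta_0}.
$$
The vector $\Phi y$ is the Fourier transform of the indicator of an interval of length $\sum\ell_j$. This proves (c).

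Next, $\|\psi(tA)x\|\le(1+\sqrt K)\sum_j|\psi(t\lambda_j)|\,|x_j|$. The integrals $\int|\psi(t\lambda_j)|\,dt/t$ are bounded, and by lacunarity so are the sums $\sum_j|\psi(t\lambda_j)|$. Thus (b) follows from Schur's test.

To prove (a), let $F_0$ be multiplication by $\cos\phi\;e^{-i\phi\sgn\xi}$ on $\cK$. Then
$$
\|I-F_0\|=\rho,\qquad\|F_0\|\le1,\qquad\re F_0=(\cos^2\phi)I .
$$
We have $|\xi|^{-2r}e^{-i\phi\sgn\xi}=\lim_{\varepsilon\downarrow0}(\varepsilon+i\xi)^{-2r}$, and the convergence is dominated by $|\xi|^{-2r}$. The function $(\varepsilon+i\xi)^{-2r}$ is the Fourier transform of a multiple of $e^{-\varepsilon t}t^{2r-1}1_{(0,\infty)}(t)$, and convolution with the latter moves supports to the right. By Plancherel's theorem, $\langle F_0e_j,e_l\rangle_\cK=0$ for $j>l$. For $j\le l$ we have $\lambda_j\le2^{-(l-j)/2}\sqrt{\lambda_j\lambda_l}$. Consequently
\begin{equation}\label{offdiag}
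|\langle F_0\Phi Ax,\Phi x\rangle_\cK|\le\sum_{j\le l}\lambda_j|x_j||x_l|\le4\sum_j\lambda_j|x_j|^2 .
\end{equation}

The map $x\mapsto(\Phi x,\sqrt Kx)$ embeds our space isometrically in $\cK\oplus\ell^2_d$. For $\zeta\in\CC$, let $F_\zeta$ be the compression of $F_0\oplus\zeta I$ to it. By \eqref{offdiag},
\begin{equation}\label{accr}
\re\langle F_\zeta e^{i\beta}Ax,x\rangle\ge0\quad\text{for all }x,\quad\text{provided that}\quad K\re(\zeta e^{i\beta})\ge4 .
\end{equation}
If $|\beta|\le\pi-\theta$, let $\gamma$ be the point of $[-\phi,\phi]$ nearest to $\beta$, and take $\zeta=e^{-i\gamma}\cos\gamma$. Then $|\beta-\gamma|\le\beta_0$, so \eqref{accr} applies. Moreover $|1-\zeta|=|\sin\gamma|\le\rho$, so $\|I-F_\zeta\|\le\rho$. Proposition \ref{prop:fact} now gives $\|t(t+e^{i\beta}A)^{-1}\|\le M$ for $t>0$. Hence $C_\theta\le M$.

If $|\beta|\le\pi-\theta'$, take instead $\zeta=4e^{-i\beta/2}/(K\cos(\beta/2))$. Again \eqref{accr} applies, and $\re F_\zeta\ge c_1I$ with $c_1=\min(\cos^2\phi,4/K)$. Thus
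$$
c_1t\|x\|^2\le\re\langle F_\zeta(t+e^{i\beta}A)x,x\rangle\le\max(1,|\zeta|)\,\|(t+e^{i\beta}A)x\|\,\|x\|,
$$
which bounds $C_{\theta'}$ as required.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) Apply Proposition \ref{prop:synth} to the function $\psi^*$ and to $u(t)=1_{[1/N,N]}(t)\psi(tA)x$, and let $N\to\infty$. By \eqref{repr} we get $\|x\|\le C\|x\|_{A,p}$.

The operator $A^*$ is one-to-one and sectorial, and satisfies \eqref{ray} with $-\beta$ in place of $\beta$. Hence, for compactly supported $u\in L^p_*(H)$,
$$
\Big|\int_0^\infty\langle\psi(tA)x,u(t)\rangle\frac{dt}t\Big|
\le\|x\|\,\Big\|\int_0^\infty\psi^*(tA^*)u(t)\frac{dt}t\Big\|\le C\|x\|\,\|u\|_{L^p_*(H)} .
$$
Since $q=p'$, this gives $\|x\|_{A,q}\le C\|x\|$.

(ii) Let $x\in D(f(A))$. By \eqref{cauchy},
$$
\|\psi(tA)^2f(A)x\|\le C\Big(\int_0^\infty f^\sharp(\tau)\psi^\sharp(t\tau)\frac{d\tau}\tau\Big)\|\psi(tA)x\| .
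$$
By Young's inequality, the $L^c_*$ norm of the factor in parentheses is at most $\|\psi^\sharp\|_1\|f^\sharp\|_c$. H\"older's inequality and \eqref{indep} give
\begin{equation}\label{mult}
\|f(A)x\|_{A,a}\le C\|f^\sharp\|_c\|x\|_{A,b},\qquad\frac1a=\frac1b+\frac1c .
\end{equation}
Take $(a,b,c)=(2,q,1/r)$ and $(a,b,c)=(p,2,1/r)$, and use (i).

(iii) For $f=\Lambda_k^{-s}$ we have $f^\sharp(t)\le C(1+|\log t|)^{-s}$, which belongs to $L_*^{1/r}$ when $s>r$. So (ii) gives \eqref{gap}, and also continuous natural maps $\Lambda_k(A)^{-s}H\to H_A\to\Lambda_k(A)^sH$. By \cite[Theorem 2.1]{GMY}, applied with the exponent $s+1$, the space $\Lambda_k(A)^{-s-1}H$ is dense in $H_A$ and $H_A$ embeds in $\Lambda_k(A)^{s+1}H$. Hence the first map has dense range and the second is injective. The range of the second contains a dense subspace of $H$, so it is dense too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
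Choose in each interval $[2^n,2^{n+1}]$ a point where $|f|$ is largest. The sum of $|f|^{1/r}$ over these points diverges, and so it diverges over the even $n$ or over the odd $n$. Thus for every $N\ge1$ there are finitely many points $\lambda_j$ with $\lambda_{j+1}\ge2\lambda_j$ such that
$$
\ell_j:=|f(\lambda_j)|^{1/r}>0,\qquad\ell:=\sum_j\ell_j\ge N .
$$
Let $A_N$ and $y$ be given by Proposition \ref{prop:ex}, and set
$$
A=\bigoplus_{N\ge1}(A_N\oplus A_N^*).
$$
By part (a) of that proposition, $A$ is one-to-one and sectorial of every positive type, and $C_\theta\le M$.

The coordinates of $x=f(A_N)^{-1}y$ and of $x'=f^*(A_N)^{-1}y$ have moduli $\ell_j^{1/p-r}=\ell_j^{1/2}$. By part (b), both $\|x\|_{A_N}$ and $\|x'\|_{A_N}$ are at most $C\ell^{1/2}$. By part (c),
$$
\|f(A_N)x\|=\|y\|\ge\ell^{1/p}\ge C^{-1}\ell^r\|x\|_{A_N}.
$$
On the other hand, \eqref{dual} gives
$$
\|y\|^2=\langle x',f(A_N^*)y\rangle\le C\ell^{1/2}\|f(A_N^*)y\|_{A_N^*},
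$$
whence $\|f(A_N^*)y\|_{A_N^*}\ge C^{-1}\ell^r\|y\|$. Letting $N\to\infty$, we see that the first two inequalities fail.

Let $p<a\le\infty$. The numbers $\ell_j$ are bounded by $\|f\|_\infty^{1/r}$, so
$$
\|y\|_{A_N,a}\le C|y|_a\le C\ell^{1/a}\le C\ell^{1/a-1/p}\|y\| .
$$
By \eqref{dual} this also gives $\|y\|\le C\ell^{1/a-1/p}\|y\|_{A_N^*,a'}$. As $a'$ runs through $[1,q)$, the last two inequalities fail as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We use two facts from \cite[Lemma 4.1 and Theorem 2.5(i)]{GMY}, valid for every one-to-one sectorial operator. First, $L^2(\Gamma;H)$ is the topological direct sum of $\Ein$ and $\Eout$, and $P_{\rm out}$ is the corresponding projection onto $\Eout$. Second, the kernel of $W$ on $\Ein$ is $\delta_\alpha\Ein$ for every $0<\alpha<\pi/(2\theta)$. We may therefore take $\alpha=1/2$, and we write $\delta=\delta_{1/2}$.

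\smallskip
\emph{Step 1: a right inverse of $W$.} Put
$$
R(z)=\sqrt A(z-A)^{-1},\qquad V(z)=2\sqrt A(\sqrt A+\sqrt z)^{-2},\qquad(Vx)(z)=V(z)x .
$$
On each of the two rays $z=\tau e^{\pm i\theta}$, both $R(z)$ and $V(z)$ have the form $\tau^{-1/2}g(A/\tau)$ with $0\ne g\in\Psi(S_{\mu'}^\circ)$, $\omega<\mu'<\theta$. In particular \eqref{cauchy} shows that $W\colon X^\infty\to H_{-1}$ is bounded. From \eqref{indep} and Proposition \ref{prop:synth} we get
\begin{equation}\label{VW1}
\|Vx\|_{X^a}\asymp\|x\|_{A,a}\quad(x\in H),\qquad\|Wu\|\le C\|u\|_{X^p}\quad(u\in X^p).
\end{equation}
Each $V(z)$ extends to a bounded operator from $H_{-1}$ to $H$. For $z,\zeta\in\Gamma\setminus\{0\}$, \eqref{cauchy} gives $\|V(z)R(\zeta)\|\le C|z\zeta|^{-1/2}\kappa(|z/\zeta|)^\varepsilon$. Hence
$$
\|VWu\|_{L^2(\Gamma_n;H)}\le C\sum_m2^{-\varepsilon|n-m|}\|u\|_{L^2(\Gamma_m;H)},
$$
and so
\begin{equation}\label{VW2}
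\|VWu\|_{X^a}\le C\|u\|_{X^a},\qquad1\le a\le\infty .
\end{equation}
By Cauchy's formula,
$$
\frac1{\pi i}\int_\Gamma\frac{\sqrt w}{z-w}\,\frac{2\sqrt w}{(\sqrt w+\sqrt z)^2}\,dz=1,\qquad w\in S_\theta^\circ .
$$
Together with \eqref{repr}, this gives $WVx=x$ for all $x\in H$.

\smallskip
\emph{Step 2: the space $\cL$.} Let $\mathcal N$ be the kernel of $W$ on $X^2$. The functions $(z-\lambda)^{-1}x$ with $\lambda\in S_\theta^\circ$ and $x\in H$ span a dense subspace of $\Eout$. The operator $W$ annihilates them, by Cauchy's theorem in $\CC\setminus S_\theta$. Therefore $\mathcal N=\Eout\dotplus\delta\Ein$. Define
$$
\cL=\{Vx+g:x\in H,\ g\in\mathcal N\},\qquad\|Vx+g\|_\cL^2=\|x\|^2+\|g\|_{X^2}^2 .
$$
Since $W(Vx+g)=x$, the decomposition is unique, $\cL$ is a Hilbert space, and $W$ maps it boundedly onto $H$. If $u\in X^2$ and $Wu\in H$, then $u-VWu\in\mathcal N$ by \eqref{VW2}. Thus $u\in\cL$ and
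\begin{equation}\label{key}
\|u\|_\cL\le C\big(\|Wu\|+\|u\|_{X^2}\big).
\end{equation}
By \eqref{VW1} and \eqref{key}, $X^p\subset\cL$ continuously. By \eqref{VW1} and Theorem \ref{thm:gap}(i), $\cL\subset X^q$ continuously. This proves (i).

\smallskip
\emph{Step 3: the model.} The function $V(z)$ is holomorphic in a sector larger than $S_\theta$, where it is $O(|z|^{-1/2})$. Hence $P_{\rm out}Vx=0$, and it follows that
$$
\cE=\{Vx+g:x\in H,\ g\in\delta\Ein\}.
$$
Thus $\cE$ and $\delta\Ein$ are closed in $\cL$, and $W$ induces an isomorphism of their quotient onto $H$. Let $\lambda\notin S_\theta$. From $(A-z)V(z)=\sqrt A\,\delta(z)$ we obtain
\begin{equation}\label{comm1}
\frac{V(z)x}{\lambda-z}=V(z)(\lambda-A)^{-1}x-\delta(z)\frac{R(\lambda)x}{\lambda-z},\qquad x\in H .
\end{equation}
The last term belongs to $\delta\Ein$, and this space is invariant under multiplication by $(\lambda-z)^{-1}$. This proves (iii).

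\smallskip
\emph{Step 4: truncations.} Let $m_t(z)=t/(t+z)$, $t>0$. We claim that multiplication by $m_t$ is bounded on $\cL$, uniformly in $t$. We have
$$
\|R(-t)\|\le Ct^{-1/2},\qquad\|(t+z)^{-1}\|_{L^2(\Gamma)}\le Ct^{-1/2}.
$$
So \eqref{comm1} with $\lambda=-t$ gives $\|m_tVx\|_\cL\le C\|x\|$. For $g\in\mathcal N$, the resolvent identity gives
$$
W\big((\lambda-z)^{-1}g\big)=(\lambda-A)^{-1}Wg+2R(\lambda)P_{\rm out}g(\lambda)=2R(\lambda)P_{\rm out}g(\lambda).
$$
Hence $W(m_tg)\in H$ and $\|W(m_tg)\|\le C\|g\|_{X^2}$. By \eqref{key}, $\|m_tg\|_\cL\le C\|g\|_{X^2}$, and the claim follows.

On $\Gamma$ we have $|m_t(z)-1_{\{|z|<t\}}|\le C\kappa(|z|/t)$. Multiplication by this difference therefore maps $X^\infty$ into $X^1$, uniformly in $t$. By (i), it is uniformly bounded on $\cL$. Thus the truncations are uniformly bounded.

For $u\in\cL$, the partial sums of $\sum1_{\Gamma_n}u$ are bounded in $\cL$ and converge to $u$ in $X^q$. So they converge to $u$ weakly in $\cL$. It follows that the functions with compact support in $\Gamma\setminus\{0\}$ form a dense subspace of $\cL$. By uniform boundedness, the partial sums converge in norm. This proves (ii).

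\smallskip
\emph{Step 5: unconditionality.} If $A$ has a bounded $H^\infty$-calculus, so does $A^*$, and both operators satisfy square function estimates. Then $V\colon H\to X^2$ is bounded, and by duality so is $W\colon X^2\to H$. By \eqref{key}, $\cL=X^2$ with equivalent norms, and in $X^2$ the series in (ii) converge unconditionally.

Conversely, suppose that they converge unconditionally in $\cL$. Changes of signs are then uniformly bounded. Averaging over the signs and using (i), we get
$$
\|u\|_\cL^2\asymp\sum_n\|1_{\Gamma_n}u\|_\cL^2\asymp\|u\|_{X^2}^2 .
$$
For $u=Vx$ this reads $\|x\|\asymp\|x\|_A$, so the calculus is bounded by McIntosh's theorem. This proves (iv).

\smallskip
\emph{Step 6: optimality.} Let $\cL'\subset X^\infty$ be a Banach space which $W$ maps boundedly onto $H$. If $X^a\subset\cL'$ continuously, then \eqref{VW1} gives $\|x\|=\|WVx\|\le C\|x\|_{A,a}$. Suppose instead that $\cL'\subset X^b$ continuously. By the open mapping theorem, each $x\in H$ equals $Wu$ for some $u$ with $\|u\|_{X^b}\le C\|x\|$. By \eqref{VW1} and \eqref{VW2},
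$$
\|x\|_{A,b}\le C\|VWu\|_{X^b}\le C\|x\| .
$$
For the operators of Theorem \ref{thm:sharp}, these inequalities force $a\le p$ and $b\ge q$ respectively.
\end{proof}

\section{Comments and final remarks}\label{s:final}

\noindent{\bf a.} \emph{Finer scales.} Suppose that $f^\sharp(t)\le C|f(t)|$ for $t>0$. Then Theorems \ref{thm:gap} and \ref{thm:sharp} give a necessary and sufficient condition: $f(A)$ closes the gap for all $A$ of type less than $\min(\mu,\theta)$ with $C_\theta\le M$ if and only if $f\in L_*^{1/r}$. Here $M$ and $\theta$ are as in Corollary \ref{cor}. For example, $\Lambda_k^{-r}(\Log\Lambda_k)^{-s}$ does so exactly when $s>r$. Since $r\to1/2$ as $M\to\infty$, the exponent $s=1/2$ in \eqref{gap} works for every sectorial operator, and it is the least exponent that does.

\medskip
\noindent{\bf b.} \emph{Admissibility.} Let $\omega<\pi/2$. The choice $\psi(z)=\sqrt z\,e^{-z}$ in Theorem \ref{thm:gap} gives
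$$
\int_0^\infty\|\sqrt A\,\Lambda_k(A)^{-s}e^{-tA}x\|^2\,dt\le C\|x\|^2,\qquad s>r .
$$
For bounded analytic semigroups, this extends the range $s>1/2$ of \cite[Corollary 7.1]{GMY}. By Theorem \ref{thm:sharp}, the estimate can fail for $s=r$.

\medskip
\noindent{\bf c.} \emph{Growth of the $H^\infty$-calculus.} Theorem \ref{thm:gap}(i) and \eqref{mult} with $(a,b,c)=(p,q,1/(2r))$ give
$$
\|f(A)\|\le C\|f^\sharp\|_{1/(2r)},\qquad f\in\Psi(S_\mu^\circ).
$$
Let $A$ be invertible, $\omega<\mu<\pi/2$ and $g\in H^\infty(S_\mu^\circ)$. Take $f(z)=g(z)e^{-\varepsilon z}z/(1+z)$ and multiply $f(A)$ by $I+A^{-1}$. We obtain
$$
\|g(A)e^{-\varepsilon A}\|\le C|\log\varepsilon|^{2r}\|g\|_\infty,\qquad0<\varepsilon<1/2 .
$$
As $2r<1$, the bound $O(|\log\varepsilon|)$ of \cite{Sch} is never attained on a Hilbert space. The constants $M$ of the examples in that paper must therefore tend to infinity as $\gamma\to1$.

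\medskip
\noindent{\bf d.} \emph{Individual operators.} The exponent $r$ is optimal for the class of operators with a given resolvent constant, and a particular operator may allow a smaller one. For instance, \eqref{gap} is unaffected by passing to an equivalent Hilbert norm, so one may minimize $M$ over such norms as well as over $\beta$. If \eqref{ray} holds with $M=1$, then $e^{i\beta}A$ is m-accretive and it is well known that there is no gap; see \cite[Chapter 7]{Haase}. We have not treated the borderline angle $\theta=\arcsin(1/M)$ in Theorem \ref{thm:sharp}.

\begin{thebibliography}{99}

\bibitem{BC} J.-B. Baillon and Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators}, J. Funct. Anal. 100 (1991), 419--434.

\bibitem{CP} M. Crouzeix and C. Palencia, \emph{The numerical range is a $(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. 38 (2017), 649--655.

\bibitem{FC} C. A. Fuchs and C. M. Caves, \emph{Mathematical techniques for quantum communication theory}, Open Syst. Inf. Dyn. 3 (1995), 345--356.

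\bibitem{GMY} J. E. Gal\'e, P. J. Miana and D. V. Yakubovich, \emph{$H^\infty$-functional calculus and models of Nagy--Foia\c{s} type for sectorial operators}, Math. Ann. 351 (2011), 733--760. Statements are numbered as in arXiv:0903.1576.

\bibitem{GG} V. I. Gurarii and N. I. Gurarii, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 210--215.

\bibitem{Gus} K. Gustafson, \emph{The angle of an operator and positive operator products}, Bull. Amer. Math. Soc. 74 (1968), 488--492.

\bibitem{Haase} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Oper. Theory Adv. Appl. 169, Birkh\"auser, Basel, 2006.

\bibitem{HS} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. 51 (1960), 107--138.

\bibitem{James} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. 41 (1972), 409--419.

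\bibitem{MS} C. A. McCarthy and J. Schwartz, \emph{On the norm of a finite Boolean algebra of projections, and applications to theorems of Kreiss and Morton}, Comm. Pure Appl. Math. 18 (1965), 191--201.

\bibitem{Mc} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{Nik} N. Nikolski, \emph{Sublinear dimension growth in the Kreiss matrix theorem}, Algebra i Analiz 25 (2013), no. 3, 3--51.

\bibitem{Sch} F. L. Schwenninger, \emph{On measuring unboundedness of the $H^\infty$-calculus for generators of analytic semigroups}, J. Funct. Anal. 271 (2016), 49--84; arXiv:1502.01535.

\bibitem{Yak} D. V. Yakubovich, \emph{Linearly similar Sz.-Nagy--Foia\c{s} model in a domain}, Algebra i Analiz 15 (2003), no. 2, 190--237.

\end{thebibliography}

\end{document}
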